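\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bid}{bid}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\begin{document}

\title{Deterministic Distributed Edge-Coloring\\ and Hypergraph Maximal Matching without Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fischer, Ghaffari, and Kuhn [FOCS'17] that $(2\Delta-1)$-edge-coloring and list-edge-coloring have deterministic distributed algorithms with round complexity $O(\log^7\Delta\cdot\log n)$. Our bound is $O(\log^6\Delta\cdot\log n)$. Their theorems on hypergraph maximal matching and on maximal independent sets in graphs of bounded neighborhood independence follow as well.

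\medskip
The proof uses no fractional solutions, no rounding, no defective coloring subroutine, and no network decomposition. It repeats one deletion rule on a fixed schedule: a node leaves the graph when its neighbors bid enough for its departure. The analysis consists of two lemmas of a few lines each. The total value of the remaining nodes never falls, and the lowest bid grows geometrically. The only distributed algorithm that we import is Linial's $O(\Delta^2)$-coloring.
\end{abstract}

\section{Introduction and Related Work}

We work in the \local\ model \cite{Lin92}. The network is a graph $G=(V,E)$ with at most $n$ nodes and maximum degree at most $\Delta$, where the bounds $n,\Delta\ge2$ are known to all nodes. Nodes have distinct $O(\log n)$-bit identifiers and exchange messages of arbitrary size with their neighbors in synchronous rounds. In a hypergraph, two vertices can communicate if they share a hyperedge, and the \emph{rank} is the largest size of a hyperedge. Logarithms are binary.

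A sequential greedy algorithm colors the edges of $G$ with $2\Delta-1$ colors. For a long time it was unknown whether a deterministic distributed algorithm can do so in polylogarithmic time \cite[Open Problem 11.4]{BE13}. Fischer, Ghaffari, and Kuhn \cite{FGK17} showed that it can. They reduced the problem to maximal matching in hypergraphs of rank $3$, which they solved by recursively rounding fractional matchings.

Several other proofs have appeared since. Ghaffari, Harris, and Kuhn \cite{GHK18} and Harris \cite{Har19} improved the hypergraph matching algorithm through derandomized degree splitting. Ghaffari and Kuhn \cite{GK21} solved even list-vertex-coloring in $O(\log^2\Delta\cdot\log n)$ rounds by a simpler kind of rounding, which Faour et al.\ \cite{FGGKR23} extended to maximal independent set (MIS). Balliu et al.\ \cite{BBKO22} solved edge-coloring in $\poly(\log\Delta)+O(\log^*n)$ rounds. Network decomposition \cite{RG20} solves all these problems in $\poly(\log n)$ rounds, which does not imply the bound of \cite{FGK17} when $\Delta$ is small. The simplest earlier proofs that we know of are \cite{GK21} for edge-coloring and \cite{FGGKR23} for hypergraph matching.

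\subsection{Our Contributions}

Our contribution is a simpler proof of the main results of \cite{FGK17}. We compare it with \cite{GK21,FGGKR23} in Section~\ref{sec:method}. The resulting algorithms are faster than those of \cite{FGK17}, and slower than those of \cite{GK21,FGGKR23}.

\paragraph{Edge-Coloring} The following is \cite[Theorem 1.1]{FGK17}, with the exponent $7$ lowered to $6$. Its whole proof is in Section~\ref{sec:main}.

\begin{theorem}\label{thm:edge}
A $(2\Delta-1)$-edge-coloring can be computed deterministically in $O(\log^6\Delta\cdot\log n)$ rounds. The same bound holds for list-edge-coloring, in which an edge $e$ with $d_e$ adjacent edges has to be colored from an arbitrary list of $d_e+1$ colors.
\end{theorem}

\paragraph{Hypergraph Maximal Matching} The central technical result of \cite{FGK17}, their Theorem 1.4, finds a maximal matching in $O(r^5\log^{6+\log r}\Delta\cdot\log n)$ rounds. We recover it with a polynomial dependence on the rank $r$.

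\begin{theorem}\label{thm:matching}
In a hypergraph with $n$ vertices, rank $r$, and maximum degree $\Delta$, a maximal matching can be computed deterministically in $O(r^2\log^6(r\Delta)\cdot\log n)=O(r^3\log^6\Delta\cdot\log n)$ rounds.
\end{theorem}

\subsection{Other Implications}

We obtain the two theorems by applying the next two statements to line graphs. These contain \cite[Corollary 1.6]{FGK17} and \cite[Theorem 1.5]{FGK17}, respectively.

\begin{theorem}\label{thm:vertex}
If each node $v$ of a graph has a list $L_v$ of at least $\deg(v)+1$ colors, a proper coloring from these lists can be computed deterministically in $O(\log^6\Delta\cdot\log n)$ rounds.
\end{theorem}

A graph has \emph{neighborhood independence} at most $r$ if no node has more than $r$ pairwise non-adjacent neighbors.

\begin{theorem}\label{thm:mis}
In a graph of neighborhood independence at most $r$, where $r\ge1$, an MIS can be computed deterministically in $O(r\log^6\Delta\cdot\log n)$ rounds.
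\end{theorem}

\subsection{Our Method, in a Nutshell}\label{sec:method}

All four theorems reduce to one task: given node weights $w_v$, find an independent set whose weight is a constant fraction of $\sum_v w_v/(\deg(v)+1)$. For unit weights, this sum is the Caro--Wei bound \cite{Car79,Wei81}.

\paragraph{A Sequential Deletion Rule} One can attain the bound by deleting nodes one at a time until no edge is left. This was shown by Griggs \cite{Gri83} for unit weights and by Sakai, Togasaki, and Yamazaki \cite{STY03} in general. A deletion removes one term from the sum and enlarges the terms of the neighbors, and there is always a node for which the gain covers the loss. However, the rule has no slack. In a regular graph with unit weights, the gains of \emph{all} neighbors are needed, so adjacent nodes should not be deleted together.

\paragraph{Our Deletion Rule} We replace the denominator $\deg(v)+1$ by $(\deg(v)+1)^p$, with $p\approx1+1/\log\Delta$. This lowers the sum by at most a factor of $2$, once, at the start. In return, the gains of a $1/p$ fraction of the neighbors now suffice in the regular case. Hence a $1/\poly(\log\Delta)$ fraction of the nodes can consider leaving at the same time. The same slack guarantees progress in every graph and for all weights.

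\paragraph{Comparison with Known Methods} The proof of Ghaffari and Kuhn \cite{GK21} colors a constant fraction of the nodes in four stages.
\begin{enumerate}
\item It sets up a discretized fractional coloring and a cost function.
\item At each of $O(\log\Delta)$ levels, it runs a separate algorithm to compute a defective coloring, weighted by the current costs.
\item It rounds along these color classes, and bounds the errors that accumulate on monochromatic edges.
\item Since the rounded coloring is not proper, it discards the nodes with many conflicts and runs a bounded-degree MIS algorithm on the rest.
\end{enumerate}
Faour et al.\ \cite{FGGKR23} use this kind of rounding together with a potential that changes from level to level. In our proof, one rule takes the place of all four stages. The only changing state of a node is whether it is still present. The potential is fixed and exactly monotone, so there are no errors to add up. The surviving nodes are independent, so there is nothing to repair. Of defective coloring, all that remains is the fact that distinct polynomials of low degree rarely agree.

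\paragraph{Sources of the Ideas} With $p=1$ and one node acting at a time, our rule and its potential are those of \cite{Gri83,STY03}. Viewing colors as polynomials comes from Linial \cite{Lin92}, and the averaging over evaluation points in Lemma~\ref{lem:bid} comes from Kuhn's defective coloring \cite{Kuh09}. A slack of order $1/\log\Delta$ also appears in the rounding proofs. The statement of Lemma~\ref{lem:main} is not new: Faour and Kuhn \cite{FK25} derive a stronger and faster version from the rounding of \cite{FGGKR23} and the local-ratio method, and they too apply it with the weights $\deg(v)+1$. The reduction from coloring to independent sets is Luby's \cite{Lub86}. To our knowledge, the new ingredients are the exponent $p>1$ and the lowest-bid argument that it makes possible.

\section{Large Independent Sets and Edge-Coloring}\label{sec:main}

We first prove the following lemma from scratch, and then deduce Theorems~\ref{thm:vertex} and~\ref{thm:edge}.

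\begin{lemma}\label{lem:main}
Let $G=(V,E)$ have maximum degree at most $\Delta$, integer node weights $1\le w_v\le\Delta+1$, and a proper coloring whose colors are $b$-bit strings. In $O(b^2\log^4\Delta)$ rounds, one can deterministically compute an independent set $I$ with
\[
\sum_{v\in I}w_v\ \ge\ \frac12\sum_{v\in V}\frac{w_v}{\deg(v)+1}.
\]
\end{lemma}

\subsection{The Deletion Algorithm}

Set
\[
\ell=\lceil\log(\Delta+1)\rceil,\qquad \eps=\frac1{3\ell},\qquad p=1+3\eps\le2,
\]
and let $q$ be the least power of two with $q\ge b/\eps$. Let $P_v$ be the polynomial of degree less than $b$ over the field $\F_q$ whose coefficients are the bits of the color of $v$. Adjacent nodes have distinct polynomials, and these agree on fewer than $b\le\eps q$ points of $\F_q$.

A node is \emph{alive} until it leaves the graph. We write $d_v$ for the current number of alive neighbors of $v$. Each alive node has a \emph{value} and, as long as $d_v\ge1$, a \emph{bid}:
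\[
\val(v)=\frac{w_v}{(d_v+1)^p},\qquad\qquad \bid(v)=\frac{p\cdot\val(v)}{d_v}.
\]
The bid is what $v$ offers for the departure of any one neighbor. Since $d_v$ never increases, neither the value nor the bid of a node ever decreases.

\begin{framed}
\noindent Perform $12\ell^2$ \emph{sweeps} and output the set $I$ of nodes that are still alive. A sweep consists of one \emph{step} for each pair $(x,y)\in\F_q^2$, in a fixed order.

\medskip
\noindent\textbf{Step $(x,y)$.} An alive node $v$ is \emph{awake} if $P_v(x)=y$, and \emph{asleep} otherwise. An awake node leaves if the bids of its sleeping neighbors add up to at least its value.
\end{framed}

\noindent All decisions of a step are simultaneous, and use the values and bids at its start. Once neighbors have exchanged their colors, a step takes two rounds: one to send the bids, and one to announce the departures.

\subsection{Analysis of the Deletion Algorithm}

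\begin{lemma}[Total Value]\label{lem:value}
No step decreases the total value of the alive nodes.
\end{lemma}
\begin{proof}
A sleeping node $u$ does not leave. If $k\ge1$ of its $d$ alive neighbors leave, its value is multiplied by
\[
\Big(\frac{d+1}{d+1-k}\Big)^p\ \ge\ \Big(1+\frac kd\Big)^p\ \ge\ 1+\frac{pk}{d}.
\]
Thus $u$ gains at least $\bid(u)$ for each neighbor that leaves. Assign these amounts to the respective neighbors. By the rule, each leaving node is assigned at least its own value, so the gains cover the losses. Awake nodes that stay lose no value.
\end{proof}

\begin{lemma}[Lowest Bid]\label{lem:bid}
If all bids are at least $\lambda>0$ before a sweep, then all bids are at least $(1+\eps)\lambda$ after it.
\end{lemma}
\begin{proof}
Let $v$ be alive after the sweep, with $d\ge1$ alive neighbors. The polynomial of each of them agrees with $P_v$ on at most an $\eps$ fraction of $\F_q$. By averaging, there is a point $x$ at which at most $\eps d$ of these polynomials agree with $P_v$. So in step $(x,P_v(x))$, node $v$ was awake and had at least $(1-\eps)d$ sleeping neighbors, each bidding at least $\lambda$. As $v$ did not leave, $\val(v)>(1-\eps)d\lambda$ held then, and it still holds after the sweep. Therefore
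\[
\bid(v)=\frac{p\cdot\val(v)}{d}\ >\ (1+3\eps)(1-\eps)\lambda\ \ge\ (1+\eps)\lambda,
\]
where the last inequality uses $\eps\le1/3$.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Every bid has the form $pw/(d(d+1)^p)$ with $1\le w\le2^\ell$ and $2\le d+1\le2^\ell$. Since $1\le p\le2$, it lies in $(2^{-3\ell},2^\ell]$. If any bid were left after the $12\ell^2=4\ell/\eps$ sweeps, then by Lemma~\ref{lem:bid} it would exceed $(1+\eps)^{4\ell/\eps}\,2^{-3\ell}\ge2^\ell$. So no bid is left. This means that no alive node has an alive neighbor, and $I$ is independent.

At the end, each $v\in I$ has value $w_v$. Lemma~\ref{lem:value} and the inequality $(\Delta+1)^{p-1}=(\Delta+1)^{1/\ell}\le2$ give
\[
\sum_{v\in I}w_v\ \ge\ \sum_{v\in V}\frac{w_v}{(\deg(v)+1)^p}\ \ge\ \frac12\sum_{v\in V}\frac{w_v}{\deg(v)+1}.
\]
Since $q<6b\ell$, the number of steps is $12\ell^2q^2=O(b^2\log^4\Delta)$.
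\end{proof}

The initial coloring is supplied by the following classical result, which \cite{FGK17,GK21,FGGKR23} also use. It gives $b=O(\log\Delta)$, so that Lemma~\ref{lem:main} takes $O(\log^6\Delta)$ rounds.

\begin{fact}[Linial \cite{Lin92}]\label{fact:linial}
In a graph with maximum degree at most $\Delta$ and distinct $O(\log n)$-bit identifiers, a proper coloring with $O(\Delta^2)$ colors can be computed deterministically in $O(\log^*n)$ rounds.
\end{fact}

\subsection{Edge-Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Trim each list to exactly $\deg(v)+1$ colors. Let $F$ be the graph on the pairs $(v,c)$ with $c\in L_v$, in which two distinct pairs are adjacent if they have the same node, or if they have the same color and adjacent nodes. An independent set of $F$ is a proper coloring of some of the nodes from their lists. The pair $(v,c)$ has degree at most $2\deg(v)\le2\Delta$. It is simulated by $v$, and its identifier is that of $v$ together with the position of $c$ in $L_v$.

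Color $F$ by Fact~\ref{fact:linial} and apply Lemma~\ref{lem:main} to $F$ with unit weights. In $O(\log^6\Delta)$ rounds, the lemma colors at least
\[
\frac12\sum_{v\in V}\frac{\deg(v)+1}{2\deg(v)+1}\ \ge\ \frac{|V|}4
\]
nodes of $G$. Remove these nodes, and delete their colors from the lists of their neighbors. A list loses at most one color per removed neighbor, so we can again trim it to the new degree plus one, and repeat. The new graph $F$ is an induced subgraph of the old one, so Fact~\ref{fact:linial} is needed only once. All nodes are colored after $O(\log n)$ repetitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Apply Theorem~\ref{thm:vertex} to the line graph of $G$. It has at most $n^2$ nodes, and its node $e$ has degree $d_e\le2\Delta-2$. An edge is named by the identifiers of its endpoints and is simulated by one of them, so a round on the line graph costs $O(1)$ rounds on $G$. For a $(2\Delta-1)$-edge-coloring, give every edge the list $\{1,\dots,2\Delta-1\}$.
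\end{proof}

\begin{remark}
If the aim is just polylogarithmic time, as in \cite[Open Problem 11.4]{BE13}, then Fact~\ref{fact:linial} can be dropped too. Using the identifiers as colors gives $b=O(\log n)$ and a total of $O(\log^4\Delta\cdot\log^3n)$ rounds.
\end{remark}

\section{Bounded Neighborhood Independence and Hypergraph Matching}

The remaining two theorems need only a different choice of weights.

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Color the graph once by Fact~\ref{fact:linial}, and then repeat the following. Apply Lemma~\ref{lem:main} to the remaining graph with $w_v=\deg(v)+1$, where degrees refer to that graph. Add the resulting set $I$ to the output, and remove $I$ and its neighbors.

Suppose that $n'$ nodes remain before a repetition. The lemma gives $\sum_{v\in I}(\deg(v)+1)\ge n'/2$. This sum counts each node of $I$ once, and every other node once for each of its neighbors in $I$. As $I$ is independent, no node is counted more than $r$ times. So at least $n'/(2r)$ nodes are removed, and the graph is empty after $O(r\log n)$ repetitions of $O(\log^6\Delta)$ rounds each. The output is independent, and every node outside it has a neighbor in it.
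\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
If several hyperedges have the same vertex set, keep just one of them; a maximal matching of what is left is also maximal in the input. There are now at most $n^r$ hyperedges, and the identifiers of its vertices give each of them an $O(r\log n)$-bit name.

Consider the line graph, in which hyperedges are adjacent if they intersect. Its maximal independent sets are the maximal matchings. Its maximum degree is at most $r\Delta$. Its neighborhood independence is at most $r$, because disjoint hyperedges that meet a hyperedge $e$ do so in different vertices of $e$. If each hyperedge is simulated by one of its vertices, a round on the line graph costs $O(1)$ rounds. Theorem~\ref{thm:mis}, with $n^r$ and $r\Delta$ in place of $n$ and $\Delta$, gives $O(r\log^6(r\Delta)\cdot r\log n)$ rounds. The second form of the bound follows from $\log(r\Delta)\le(1+\log r)\log\Delta$ and $(1+\log r)^6=O(r)$.
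\end{proof}

\section{Open Problems}

\paragraph{A Shorter Schedule} The algorithm makes only $O(\log^2\Delta)$ sweeps, but each has $O(\log^4\Delta)$ steps. Can an equally simple deletion process match the $O(\log^2\Delta\cdot\log n)$ rounds of \cite{GK21,FGGKR23}?

\paragraph{Small Messages} A bid is determined by the pair $(w_v,d_v)$, so the algorithm of Theorem~\ref{thm:mis} needs only $O(\log n)$-bit messages. Our coloring and matching algorithms simulate many virtual nodes at one real node, and this uses the unbounded messages of the \local\ model. Is there a direct way to run them with small messages?

\end{document}
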